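\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\ga}{\gamma_{\mathrm{a}}}
\newcommand{\gu}{\gamma_{\mathrm{u}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Generation by commutative subalgebras]{Generating the algebra of
operators on a Banach space by commutative subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

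\begin{abstract}
We settle two questions of \.{Z}elazko about the algebra $\B(E)$ of
bounded operators on a Banach space~$E$:
\begin{enumerate}
\item[(I)] Is $\B(E)$ always generated, as an algebra, by two
commutative subalgebras?
\item[(II)] Is $\B(E)$ always generated, as a Banach algebra, by two
commutative subalgebras?
\end{enumerate}
Both answers are negative. More precisely, we show that: (i)~for a
certain space with separable bidual, continuum many commutative
subalgebras are required in either sense; (ii)~every integer $n\ge2$
occurs as the least number required; (iii)~there is a space for which
two suffice in the sense of~(II), whereas countably many do not suffice
in the sense of~(I).

The proofs rest on a construction of James type which realizes any
strongly closed, unital algebra of operators on a separable, reflexive
space as the quotient of some $\B(E)$ by the weakly compact operators.
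\end{abstract}
\maketitle

\section{Introduction and statement of main results}\label{sec:intro}
\noindent
Let $E$ be a real or complex Banach space of dimension at least two. The
Banach algebra $\B(E)$ of bounded operators on~$E$ is not commutative,
but it can often be recovered from just two commutative subalgebras. For
instance, if $E=F\oplus F$, then the two sets
\begin{equation}\label{eq:corners}
\left\{\begin{pmatrix}0&0\\T&0\end{pmatrix}:T\in\B(F)\right\}
\quad\text{and}\quad
\left\{\begin{pmatrix}0&T\\0&0\end{pmatrix}:T\in\B(F)\right\}
\end{equation}
are subalgebras with square zero, and each operator on~$E$ is a finite
sum of products of their elements. \.{Z}elazko~\cite{Z88} showed that
two subalgebras with square zero generate $\B(E)$ whenever $E$ is
isomorphic to $F^n$ for some Banach space~$F$ and some $n\ge2$; see also
\v{S}emrl~\cite{Semrl}.

Subalgebras with square zero cannot do this for every~$E$, because they
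lie in the kernel of each character, and the algebra of operators on
James's space has a character~\cite{EM}. This obstruction does not apply
to general commutative subalgebras. We say that a family of subalgebras
generates $\B(E)$ \emph{algebraically} if the smallest subalgebra
containing them all is $\B(E)$, and \emph{uniformly} if that subalgebra
is norm-dense. We are thus led to the following two questions of
\.{Z}elazko, whose survey~\cite{Z94} is devoted to this subject:
\begin{enumerate}
\item[(I)] Is $\B(E)$ always algebraically generated by two commutative
subalgebras?
\item[(II)] Is $\B(E)$ always uniformly generated by two commutative
subalgebras?
\end{enumerate}
As far as we know, both have remained open. Their counterpart for the
strong operator topology is known to have a positive answer (see
Remark~\ref{rem:strong}, and~\cite{BS} for a related result).

Write $\ga(E)$ and $\gu(E)$ for the least cardinalities of families of
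commutative subalgebras which generate $\B(E)$ algebraically and
uniformly, respectively. Then $2\le\gu(E)\le\ga(E)\le|\B(E)|$, and so
both numbers are at most $\mathfrak c=2^{\aleph_0}$ when $E$ is
separable. Our main result, proved in Section~\ref{sec:continuum}, shows
that this bound is attained, even if commutativity is relaxed to an
arbitrary polynomial identity. We denote by $\W(E)$ the ideal of weakly
compact operators on~$E$.

\begin{theorem}\label{thm:main}
There is a Banach space~$E$, with separable bidual, which has the
following property. Let $(\CC_i)_{i\in I}$ be a family of subalgebras
of~$\B(E)$, each satisfying some polynomial identity, and suppose that
$|I|<\mathfrak c$. Then the closed, unital subalgebra generated by
$\W(E)$ and these subalgebras is not equal to~$\B(E)$. In particular,
\[ \gu(E)=\ga(E)=\mathfrak c, \]
and Questions~\textup{(I)} and~\textup{(II)} both have negative answers.
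\end{theorem}

In Section~\ref{sec:finite} we determine the finite values which these
invariants can take, and we show that the two kinds of generation are
different. Recall that a Banach space is \emph{quasi-reflexive} if it
has finite codimension in its bidual.

\begin{theorem}\label{thm:finite}
For each integer $n\ge2$, there is a quasi-reflexive Banach space~$G$
such that $\gu(G)=\ga(G)=n$.
\end{theorem}

\begin{theorem}\label{thm:gap}
There is a Banach space~$G$ such that $\gu(G)=2$ and $\ga(G)$ is
uncountable.
\end{theorem}

The lower bounds in all three theorems are read off from the quotient of
the algebra of operators by the weakly compact operators. The following
result, which is the subject of Section~\ref{sec:james}, allows us to
prescribe this quotient.

\begin{theorem}\label{thm:realize}
Let $Z$ be a non-zero, separable, reflexive Banach space, and let $\A$
be a subalgebra of~$\B(Z)$ which contains the identity operator and is
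closed in the strong operator topology. Then there are a Banach
space~$E$ with separable bidual and contractive, unital homomorphisms
\[ \pi\colon\B(E)\to\A\quad\text{and}\quad\theta\colon\A\to\B(E) \]
such that $\pi\theta$ is the identity map on~$\A$ and $\ker\pi=\W(E)$.
Consequently $\B(E)/\W(E)$ is isometrically isomorphic to~$\A$. If $Z$
is finite-dimensional, then $E$ can be taken quasi-reflexive.
\end{theorem}

This theorem applies, for example, to each finite-dimensional, unital
algebra, and to each von Neumann algebra or nest algebra on a separable
Hilbert space.

Our spaces are not reflexive, and those in Theorems~\ref{thm:finite}
and~\ref{thm:gap} are not separable. We do not decide Questions~(I)
and~(II) within the class of reflexive spaces.
\smallskip

We end this introduction by placing Theorem~\ref{thm:realize} among
earlier results. The action of $\B(E)$ on $E^{**}/E$ was used by
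Edelstein and Mityagin~\cite{EM} for James's space~\cite{James}, and it
was studied systematically by Gonz\'alez, Saksman, and Tylli~\cite{GST}.
The closest predecessor of our construction is due to Read~\cite{Read}.
He used mutually incomparable norms of James type to restrict this
action, and so obtained a discontinuous derivation from~$\B(E)$; see
also~\cite{DLW}. Laustsen and Skillicorn~\cite{LS} showed that, for
Read's space, $\B(E)/\W(E)$ is the unitization of $\ell_2$ with the zero
product, and that the quotient map splits. That quotient is commutative,
and hence it does not obstruct generation by commutative subalgebras.
Other quotients of $\B(E)$ have been prescribed by quite different
methods, for instance in~\cite{GM,Motakis,LiuShen}.

Three further ingredients are borrowed. The use of a lacunary
$\ell_2$-sum of equivalent norms comes from~\cite{DFJP,Davis}. The idea
of encoding an algebra by a family of distinguished subspaces goes back
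to Brenner~\cite{Brenner} and Corner~\cite{Corner}. Finally,
Lemma~\ref{lem:amplify} is a version of the standard amplification
argument for algebras of operators (see~\cite[Chapter~7]{RR}).

\section{Preliminaries}\label{sec:prelim}
\noindent
The scalar field $\K$ is either $\mathbb R$ or $\mathbb C$ throughout,
and $\N=\{1,2,\ldots\}$. We write $\langle x,\lambda\rangle$ for the
value of a functional~$\lambda$ at a vector~$x$, and we regard each
Banach space as a subspace of its bidual. Subalgebras need be neither
closed nor unital. An algebra~$\CC$ \emph{satisfies a polynomial
identity} if some non-zero polynomial in non-commuting variables, with
zero constant term, vanishes whenever elements of~$\CC$ are substituted
for its variables.

Besides the theorems of Goldstine and Banach--Mazur, we shall require
two classical facts about an operator~$T$ on a Banach space~$E$:
\begin{enumerate}
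\item[(a)] $T$ is weakly compact if and only if
$T^{**}(E^{**})\subseteq E$ (see~\cite[Theorem~3.5.8]{Meg});
\item[(b)] $T$ is weakly compact if and only if it factors through a
reflexive Banach space~\cite{DFJP}.
\end{enumerate}

Let $\A$ be a unital Banach algebra with a character~$\chi$, and let $D$
be a Banach space. A \emph{point derivation} at~$\chi$ is a bounded,
linear map $d\colon\A\to D$ such that
\[ d(ab)=\chi(a)d(b)+\chi(b)d(a)\quad(a,b\in\A). \]
Such a map vanishes at the identity. The following observation supplies
the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:finite}.

\begin{lemma}\label{lem:count}
Let $d\colon\A\to D$ be a surjective point derivation, and let
$(\CC_i)_{i\in I}$ be a family of subalgebras of~$\A$ such that
$\dim d(\CC_i)\le1$ for each $i\in I$. Suppose that these subalgebras,
together with the identity, generate a dense subalgebra of~$\A$. Then
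$D$ is the closed linear span of at most $|I|$ vectors.
\end{lemma}

\begin{proof}
Let $D_0$ be the closed linear span of $\bigcup_{i\in I}d(\CC_i)$. Then
$d^{-1}(D_0)$ is a closed, unital subalgebra which contains
each~$\CC_i$. Hence $d^{-1}(D_0)=\A$, and so $D_0=D$.
\end{proof}

For a family $\LL$ of closed subspaces of a Banach space~$V$, set
\[ \Alg\LL=\{S\in\B(V):S(F)\subseteq F\ \ (F\in\LL)\}. \]

\begin{lemma}\label{lem:amplify}
Let $Z$ and $\A$ be as in Theorem~\textup{\ref{thm:realize}}. Then there
are a separable, reflexive Banach space~$V$ and a countable family $\LL$
of closed subspaces of~$V$ such that $\A$ is isometrically isomorphic to
$\Alg\LL$. If $Z$ is finite-dimensional, then so is~$V$.
\end{lemma}

\begin{proof}
Let $V$ be the $\ell_2$-sum of $\dim Z$ copies of~$Z$ if $Z$ is
finite-dimensional, and of countably infinitely many copies otherwise.
For $S\in\B(Z)$, let $\widetilde S\in\B(V)$ act as $S$ on each
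coordinate. The map $S\mapsto\widetilde S$ is an isometric homomorphism.
Let $\LL_0$ be the family of all closed subspaces which are invariant
under $\widetilde\A=\{\widetilde S:S\in\A\}$.

We first check that $\Alg\LL_0=\widetilde\A$. Take $T\in\Alg\LL_0$. Each
coordinate copy of~$Z$ belongs to~$\LL_0$, as does the diagonal of any
two of these copies. Hence $T=\widetilde S$ for some $S\in\B(Z)$. Given
linearly independent vectors $z_1,\ldots,z_n\in Z$, let $v\in V$ have
these as its first $n$ coordinates, and its other coordinates zero. The
closure of $\widetilde\A v$ belongs to~$\LL_0$ and contains~$v$, so it
contains $\widetilde Sv$. Thus $S$ lies in the strong closure of~$\A$,
which is~$\A$.

Since $V$ is separable, the unit ball of $\B(V)$ is second countable in
the strong operator topology. For $F\in\LL_0$, the set of operators $T$
in this ball with $T(F)\not\subseteq F$ is relatively open. The union of
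these sets is therefore the union of countably many of them, and the
corresponding subspaces form a countable family~$\LL$ with
$\Alg\LL=\Alg\LL_0$.
\end{proof}

\begin{remark}\label{rem:strong}
For completeness, we recall why the strong operator topology presents no
difficulty. Write $x\otimes\lambda$ for the operator
$y\mapsto\langle y,\lambda\rangle x$, and choose $x_0\in E$ and
$\lambda_0\in E^*$ with $\langle x_0,\lambda_0\rangle=1$. Then
\[ \{x\otimes\lambda_0:\langle x,\lambda_0\rangle=0\}
\quad\text{and}\quad
\{x_0\otimes\lambda:\langle x_0,\lambda\rangle=0\} \]
are subalgebras with square zero. When $\dim E\ge2$, they generate the
algebra of finite-rank operators, which is strongly dense in~$\B(E)$.
\end{remark}

\section{Prescribing the quotient by the weakly compact operators}
\label{sec:james}
\noindent
In this section we prove Theorem~\ref{thm:realize}. Fix a non-zero,
reflexive Banach space~$V$ and a countable family~$\LL$ of closed
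subspaces of~$V$. We shall construct a space~$E$ of $V$-valued null
sequences such that $E^{**}/E$ is isomorphic to~$V$, and such that the
operators induced on~$V$ by $\B(E)$ are exactly those in $\Alg\LL$.

Let $y=(y_n)_{n\in\N}$ be a bounded sequence in a Banach space, and put
$y_0=0$. For $m\in\N$, define the \emph{$m$-step variation} of~$y$ by
\[ v_m(y)=\sup\biggl\{\sum_{i=1}^m\|y_{n_i}-y_{n_{i-1}}\|:
0\le n_0\le n_1\le\cdots\le n_m\biggr\}. \]
This is a norm, and
\begin{equation}\label{eq:equiv}
\|y\|_\infty\le v_m(y)\le2m\|y\|_\infty.
\end{equation}
Let $P_Ny=(y_1,\ldots,y_N,0,0,\ldots)$. At most one increment in each of
the above sums passes from an index at most~$N$ to an index greater
than~$N$, and therefore
\begin{equation}\label{eq:trunc}
v_m(P_Ny)\le v_m(y)+\|y\|_\infty\le2v_m(y).
\end{equation}

Choose a sequence $(F_k)_{k\in\N}$ in $\LL\cup\{\{0\}\}$ such that
$F_1=\{0\}$ and each member of $\LL\cup\{\{0\}\}$ occurs infinitely
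often. Let $q_k\colon V\to V/F_k$ be the quotient map, which we apply to
sequences coordinatewise. Set
\[ w_k=2^{-k^2}\quad\text{and}\quad m_k=4^{k^2}\quad(k\in\N). \]
These numbers are chosen so that
\begin{equation}\label{eq:lacunary}
w_l\min\{m_k,m_l\}=2^{-|k^2-l^2|}\,w_km_k\quad(k,l\in\N).
\end{equation}
For a bounded sequence~$x$ in~$V$, define
\begin{equation}\label{eq:norm}
\|x\|=\biggl(\sum_{k=1}^\infty w_k^2\,v_{m_k}(q_kx)^2\biggr)^{1/2}
\in[0,\infty].
\end{equation}
Let $\widehat E$ be the space of those~$x$ for which $\|x\|<\infty$, and
let $E$ consist of the null sequences in~$\widehat E$.

We have $\|x\|_\infty\le2\|x\|$ because $F_1=\{0\}$. Moreover, the
function~\eqref{eq:norm} is lower semicontinuous with respect to
coordinatewise weak convergence. It follows that $\widehat E$ is a
Banach space and that $E$ is a closed subspace of it.

Suppose that $x$ takes only the values $0$ and~$\xi$, where $\xi\in V$,
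and that the sequence $x_0=0,x_1,x_2,\ldots$ changes value at most $r$
times. Then
\begin{equation}\label{eq:step}
v_m(q_kx)\le\min\{m,r\}\,\|q_k\xi\|\quad(k,m\in\N).
\end{equation}
In particular, $\widehat E$ contains the constant sequence
$c_\xi=(\xi,\xi,\ldots)$, and $E$ contains each finitely supported
sequence.

\begin{lemma}\label{lem:limit}
Each $x\in\widehat E$ is norm-convergent in~$V$. The map
$L\colon x\mapsto\lim_nx_n$ is a bounded surjection of~$\widehat E$
onto~$V$ with kernel~$E$.
\end{lemma}

\begin{proof}
Suppose that $x$ is not a Cauchy sequence. Then there is $\epsilon>0$
such that each~$n$ admits $n'>n$ with $\|x_{n'}-x_n\|\ge\epsilon$. Hence
$v_m(x)\ge m\epsilon$ for each~$m$. This gives
$\|x\|\ge w_km_k\epsilon=2^{k^2}\epsilon$ for each of the infinitely
many~$k$ with $F_k=\{0\}$, so that $x\notin\widehat E$. The second
statement follows because $\|Lx\|\le2\|x\|$ and $Lc_\xi=\xi$.
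\end{proof}

\begin{lemma}\label{lem:bidual}
Let $\rho_n\colon E\to V$ be the $n$th coordinate map. Then
\[ \Lambda\mapsto(\rho_n^{**}\Lambda)_{n\in\N} \]
is an isomorphism of $E^{**}$ onto~$\widehat E$ which extends the
inclusion of~$E$ in~$\widehat E$. Under this identification, $P_Nx\to x$
in the weak$^*$ topology for each $x\in\widehat E$. If $V$ is separable,
then so is~$E^{**}$.
\end{lemma}

\begin{proof}
Let $Y_k$ be the space $c_0(V/F_k)$, equipped with the norm
$w_kv_{m_k}$. By~\eqref{eq:equiv}, this is equivalent to the usual norm,
and so the finitely supported functionals are dense in~$Y_k^*$. The map
$x\mapsto(q_kx)_{k\in\N}$ embeds $E$ isometrically in the $\ell_2$-sum
of the spaces~$Y_k$. Hence $E^*$ is a quotient of the $\ell_2$-sum of
the spaces~$Y_k^*$, and consequently
\begin{equation}\label{eq:dense}
\operatorname{span}\{\lambda\circ\rho_n:\lambda\in V^*,\ n\in\N\}
\quad\text{is norm-dense in }E^*.
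\end{equation}

Take $\Lambda\in E^{**}$. Since $V$ is reflexive,
$x=(\rho_n^{**}\Lambda)_{n\in\N}$ is a sequence in~$V$. By Goldstine's
theorem, it is the coordinatewise weak limit of a net of elements of~$E$
of norm at most~$\|\Lambda\|$, and therefore $\|x\|\le\|\Lambda\|$. Thus
our map is bounded from $E^{**}$ into~$\widehat E$, and it is injective
by~\eqref{eq:dense}.

Given $x\in\widehat E$, the sequence $(P_Nx)$ is bounded in~$E$
by~\eqref{eq:trunc}, and each of its weak$^*$ cluster points is mapped
to~$x$. This proves surjectivity. By injectivity there is just one such
cluster point, and so $(P_Nx)$ converges to it.

Finally, if $V$ is separable, then so is~$V^*$. Hence $E^*$ is separable
by~\eqref{eq:dense}, and thus so is~$E$. Since $E^{**}/E$ is isomorphic
to~$V$, the space $E^{**}$ is separable too.
\end{proof}

From now on we identify $E^{**}$ with~$\widehat E$. For $T\in\B(E)$, the
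operator $T^{**}$ leaves $E=\ker L$ invariant, and so there is a unique
operator $\pi(T)\in\B(V)$ such that
\begin{equation}\label{eq:pi}
LT^{**}=\pi(T)L.
\end{equation}
Clearly $\pi$ is a unital homomorphism, and its kernel is $\W(E)$ by
fact~(a) of Section~\ref{sec:prelim}.

The next lemma is the heart of the construction. The $k$th term
in~\eqref{eq:norm} dominates the norm of a sequence which oscillates
about $m_k$ times, unless the oscillation takes place inside~$F_k$. An
operator therefore cannot move such an oscillation out of~$F_k$.

\begin{lemma}\label{lem:key}
Let $F\in\LL\cup\{\{0\}\}$, and let $q\colon V\to V/F$ be the quotient
map. Then
\[ \|q\pi(T)\xi\|\le\|T\|\,\|q\xi\|\quad(T\in\B(E),\ \xi\in V). \]
\end{lemma}

\begin{proof}
Let $\lambda\in V^*$ have norm at most one and vanish on~$F$, and set
$\beta=\langle\pi(T)\xi,\lambda\rangle$. It suffices to prove that
$|\beta|\le\|T\|\,\|q\xi\|$.

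Define $s_N=P_Nc_\xi\in E$, and, for $i\in\N$, put
\[ f_N(i)=\langle(Ts_N)_i,\lambda\rangle\quad\text{and}\quad
f(i)=\langle(T^{**}c_\xi)_i,\lambda\rangle. \]
Then
\[ \lim_{i\to\infty}f_N(i)=0,\qquad\lim_{N\to\infty}f_N(i)=f(i),\qquad
\lim_{i\to\infty}f(i)=\beta. \]
Indeed, the first limit holds because $Ts_N\in E$, the second because
$s_N\to c_\xi$ in the weak$^*$ topology, and the third
by~\eqref{eq:pi}.

Take $k\in\N$ with $F_k=F$, write $m=m_k$, and let $\epsilon>0$. Using
these limits, we choose integers $i_0<N_0<i_1<N_1<\cdots<i_m<N_m$
recursively. The integer~$i_r$ is chosen so that
$|f(i_r)-\beta|<\epsilon$ and $|f_{N_s}(i_r)|<\epsilon$ for $s<r$. Then
$N_r$ is chosen so that $|f_{N_r}(i_s)-f(i_s)|<\epsilon$ for $s\le r$.
Thus
\begin{equation}\label{eq:triangle}
|f_{N_r}(i_s)-\beta|<2\epsilon\quad(s\le r),\qquad
|f_{N_r}(i_s)|<2\epsilon\quad(s>r).
\end{equation}
Now define
\[ u=\sum_{r=0}^m(-1)^{m-r}s_{N_r}\in E. \]

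We first estimate $\|Tu\|$ from below. By~\eqref{eq:triangle}, the
scalar $\langle(Tu)_{i_s},\lambda\rangle$ lies within $2(m+1)\epsilon$
of $\beta\sum_{r=s}^m(-1)^{m-r}$. The latter number is $\beta$ when
$m-s$ is even, and it is $0$ otherwise. Since $\lambda$ induces a
functional of norm at most one on $V/F_k$, it follows that
\begin{equation}\label{eq:lower}
\|Tu\|\ge w_kv_{m_k}(q_kTu)\ge
w_km_k\bigl(|\beta|-4(m+1)\epsilon\bigr).
\end{equation}

Next we estimate $\|u\|$ from above. The sequence~$u$ takes only the
values $0$ and~$\xi$, and it changes value at most $m+2\le2m_k$ times.
By~\eqref{eq:step},
\[ v_{m_k}(q_ku)\le m_k\|q\xi\|\quad\text{and}\quad
v_{m_l}(q_lu)\le2\min\{m_k,m_l\}\|\xi\|\quad(l\ne k). \]
Hence~\eqref{eq:lacunary} gives
\begin{equation}\label{eq:upper}
\|u\|\le w_km_k\bigl(\|q\xi\|+2\delta_k\|\xi\|\bigr),
\quad\text{where}\quad\delta_k^2=\sum_{l\ne k}4^{-|k^2-l^2|}.
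\end{equation}

Combining \eqref{eq:lower} with \eqref{eq:upper} and letting
$\epsilon\to0$, we obtain
\[ |\beta|\le\|T\|\bigl(\|q\xi\|+2\delta_k\|\xi\|\bigr). \]
This is true for infinitely many~$k$. Since $|k^2-l^2|\ge k|k-l|$, we
have $\delta_k^2\le2\sum_{j=1}^\infty4^{-kj}\to0$ as $k\to\infty$, and
the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:realize}}]
By Lemma~\ref{lem:amplify}, we may suppose that $\A=\Alg\LL$ for a
countable family~$\LL$ of closed subspaces of a separable, reflexive
space~$V$. Let $E$ and $\pi$ be as constructed above. Then $E^{**}$ is
separable, $E^{**}/E$ is isomorphic to~$V$, and $\ker\pi=\W(E)$. In
particular, $E$ is quasi-reflexive when $Z$ is finite-dimensional.

Lemma~\ref{lem:key}, applied with $F=\{0\}$, shows that $\pi$ is
contractive. Applied with $F\in\LL$ and $\xi\in F$, it shows that $\pi$
takes its values in~$\A$.

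Conversely, let $S\in\A$. Then $\|q_kS\xi\|\le\|S\|\,\|q_k\xi\|$ for all
$k\in\N$ and $\xi\in V$. Hence the formula
$\theta(S)x=(Sx_n)_{n\in\N}$ defines an operator on~$E$ of norm at
most~$\|S\|$, and $\theta$ is clearly a unital homomorphism. Since
$\rho_n\theta(S)=S\rho_n$ for each~$n$, the operator $\theta(S)^{**}$
also acts coordinatewise as~$S$. Therefore $\pi\theta(S)=S$.
\end{proof}

\section{A separable space which requires continuum many commutative
subalgebras}\label{sec:continuum}
\noindent
To prove Theorem~\ref{thm:main}, we shall apply
Theorem~\ref{thm:realize} to the following algebra.

For each $m\in\N$ and each word $\sigma=(i_1,\ldots,i_m)\in\N^m$, let
$Z_\sigma=\ell_2^{m+1}$, with coordinates labelled $0,\ldots,m$. Let $Z$
be the $\ell_2$-sum of all these spaces; it is a separable Hilbert
space. Let $\A$ consist of the bounded, block-diagonal operators
$S=\bigoplus_\sigma S_\sigma$ on~$Z$ for which there are a scalar
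$\chi(S)$ and a sequence $d(S)\in\ell_\infty$ such that, for each word
$\sigma=(i_1,\ldots,i_m)$,
\begin{itemize}
\item $S_\sigma$ is upper triangular, with each diagonal entry equal
to~$\chi(S)$;
\item the entry of $S_\sigma$ in position $(r-1,r)$ is $d(S)_{i_r}$ for
$r=1,\ldots,m$.
\end{itemize}

These conditions are linear relations between finitely many matrix
entries at a time, and so $\A$ is strongly closed. Matrix multiplication
shows that $\A$ is a unital algebra, that $\chi$ is a character on it,
and that $d\colon\A\to\ell_\infty$ is a contractive point derivation
at~$\chi$. Moreover, $d$ is surjective: given $x\in\ell_\infty$, let
$S_\sigma$ be the weighted shift with weights $x_{i_1},\ldots,x_{i_m}$.
Finally, for $S_1,\ldots,S_m\in\ker\chi$ and $\sigma=(i_1,\ldots,i_m)$,
we have
\begin{equation}\label{eq:corner}
\bigl((S_1\cdots S_m)_\sigma\bigr)_{0,m}
=d(S_1)_{i_1}\cdots d(S_m)_{i_m},
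\end{equation}
while any product of more than $m$ elements of $\ker\chi$ vanishes
on~$Z_\sigma$.

\begin{lemma}\label{lem:PI}
Let $\CC$ be a subalgebra of~$\A$ which satisfies a polynomial identity.
Then $\dim d(\CC)\le1$.
\end{lemma}

\begin{proof}
Assume that $\dim d(\CC)\ge2$. Then we can find distinct $i,j\in\N$ and
operators $S,T\in(\CC+\K I_Z)\cap\ker\chi$ such that
\[ d(S)_i=d(T)_j=1\quad\text{and}\quad d(S)_j=d(T)_i=0. \]

We claim that $g(S,T)\ne0$ for each non-zero polynomial~$g$ in two
non-commuting variables $X$ and~$Y$ with zero constant term. Choose a
monomial of least length~$m$ which has a non-zero coefficient in~$g$,
and let $\sigma$ be the word obtained from it by writing $i$ for~$X$ and
$j$ for~$Y$. By~\eqref{eq:corner}, the entry of $g(S,T)_\sigma$ in
position $(0,m)$ is that coefficient. This proves the claim.

Let $f$ be a non-zero polynomial in $p$ variables which is an identity
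for~$\CC$, and put $u_r=X^r(XY-YX)$ for $r=1,\ldots,p$. Order the
monomials first by length and then lexicographically, with $X>Y$. The
leading monomial of~$u_r$ is then $X^{r+1}Y$. Distinct products of these
leading monomials are distinct, and therefore $g=f(u_1,\ldots,u_p)$ is
non-zero.

On the other hand, $ST-TS\in\CC$, and $\CC$ is an ideal in
$\CC+\K I_Z$. Hence $u_r(S,T)\in\CC$ for each~$r$, so that $g(S,T)=0$.
This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Let $E$ and $\pi$ be given by Theorem~\ref{thm:realize} for the
algebra~$\A$ above. Suppose that $\W(E)$, the identity operator, and
subalgebras $\CC_i$ $(i\in I)$, each satisfying a polynomial identity,
generate a dense subalgebra of~$\B(E)$. Then the subalgebras
$\pi(\CC_i)$ also satisfy polynomial identities, and together with the
identity they generate a dense subalgebra of~$\A$.

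By Lemmas~\ref{lem:PI} and~\ref{lem:count}, the space $\ell_\infty$ is
the closed linear span of at most $|I|$ vectors. Thus it has a dense
subset of cardinality at most $\max\{|I|,\aleph_0\}$. The indicator
functions of the subsets of~$\N$ are at mutual distance one, and so
$|I|\ge\mathfrak c$.

In particular, $\gu(E)\ge\mathfrak c$. Since $E$ is separable, we also
have $\ga(E)\le|\B(E)|\le\mathfrak c$.
\end{proof}

\section{Spaces for which finitely many commutative subalgebras suffice}
\label{sec:finite}
\noindent
Theorems~\ref{thm:finite} and~\ref{thm:gap} require upper bounds as well
as lower bounds, and so we must now generate the weakly compact
operators. The next result shows that, after adding a reflexive summand,
this can be done without using any additional subalgebras.

\begin{proposition}\label{prop:two}
There is a reflexive Banach space~$H$ with the following property. Let
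$E$ be a separable Banach space, let $T_1,T_2\in\B(E)$, and set
$G=E\oplus H$. Then there are two commutative subalgebras of~$\B(G)$
such that the algebra they generate contains $I_G$, $T_1\oplus0$,
$T_2\oplus0$, and~$\W(G)$.
\end{proposition}

\begin{proof}
Let $R$ be the $\ell_2$-sum of all the closed, reflexive subspaces of
$C[0,1]$, each repeated countably infinitely often. By the Banach--Mazur
theorem, $R$ contains a complemented copy of each separable, reflexive
space. Hence, by fact~(b) of Section~\ref{sec:prelim}, each weakly
compact operator on~$E$ factors through~$R$.

Let $M$ be the space of square-summable sequences $(r_j)_{j\ge0}$
in~$R$, and let $B$ and $U$ be the left and right shifts on~$M$. Note
that $M$ is isomorphic both to~$R$ and to $M\oplus M$. As
in~\eqref{eq:corners}, there are therefore two subalgebras
$\mathscr N_1$ and $\mathscr N_2$ with square zero which
generate~$\B(M)$ algebraically. Set $H=M_0\oplus M_1\oplus M_2$, where
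each $M_j$ is a copy of~$M$.

By scaling, we may suppose that $\|T_1\|,\|T_2\|\le1/2$. Given operators
$P\colon E\to R$ and $Q\colon R\to E$, define operators
$\widehat P\colon E\to M$ and $\check Q\colon M\to E$ by
\[ \widehat Px=(PT_1^jx)_{j\ge0}\quad\text{and}\quad
\check Q\bigl((r_j)_{j\ge0}\bigr)=\sum_{j=0}^\infty T_2^jQr_j. \]
Then
\begin{equation}\label{eq:intertwine}
\widehat PT_1=B\widehat P\quad\text{and}\quad\check QU=T_2\check Q.
\end{equation}

Consider the unital algebras generated by the following operators, where
$P$ and $Q$ vary freely:
\begin{align*}
\CC_1'&:\quad\begin{pmatrix}T_1&0\\0&B\end{pmatrix},\quad
\begin{pmatrix}0&0\\\widehat P&0\end{pmatrix}
&&\text{on }E\oplus M_1;\\
\CC_1''&:\quad\begin{pmatrix}0&I_M\\I_M&0\end{pmatrix},\quad
\begin{pmatrix}N&0\\0&N\end{pmatrix}\ \ (N\in\mathscr N_1)
&&\text{on }M_0\oplus M_2;\\
\CC_2'&:\quad\begin{pmatrix}T_2&0\\0&U\end{pmatrix},\quad
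\begin{pmatrix}0&\check Q\\0&0\end{pmatrix}
&&\text{on }E\oplus M_2;\\
\CC_2''&:\quad\begin{pmatrix}0&I_M\\I_M&0\end{pmatrix},\quad
\begin{pmatrix}N&0\\0&N\end{pmatrix}\ \ (N\in\mathscr N_2)
&&\text{on }M_0\oplus M_1.
\end{align*}
The algebras $\CC_1'$ and $\CC_2'$ are commutative
by~\eqref{eq:intertwine}, and the other two are evidently commutative.
Hence $\CC_1=\CC_1'\oplus\CC_1''$ and $\CC_2=\CC_2'\oplus\CC_2''$ are
commutative, unital subalgebras of~$\B(G)$. Let $\mathscr D$ be the
algebra they generate.

The algebra $\mathscr D$ contains the canonical projections onto the
four subspaces displayed above. Taking products, we see that it contains
the projections onto $E$, $M_0$, $M_1$, and~$M_2$. Thus each entry of
the $(4\times4)$-matrix of an element of~$\mathscr D$, extended by zero,
belongs to~$\mathscr D$. In particular, $T_1\oplus0$ and $T_2\oplus0$
belong to~$\mathscr D$.

In the same way, $\mathscr D$ contains $\mathscr N_1$ and
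$\mathscr N_2$ acting on~$M_0$, and hence it contains all of $\B(M_0)$.
It also contains the identifications of $M_0$ with $M_1$ and with~$M_2$,
in both directions. Therefore it contains~$\B(H)$.

The zeroth coordinate of $\widehat P$ is~$P$, and the restriction of
$\check Q$ to the zeroth coordinate is~$Q$. Since $R$ is isomorphic
to~$H$, composition with elements of $\B(H)$ shows that $\mathscr D$
contains all operators from $E$ to~$H$ and all operators from $H$
to~$E$. Products of these give every operator on~$E$ which factors
through~$R$, and hence all of~$\W(E)$. Thus
$\W(G)\subseteq\mathscr D$.
\end{proof}

Let $\A$, $E$, $\pi$, and $\theta$ be as in Theorem~\ref{thm:realize},
and set $G=E\oplus H$. For $T\in\B(G)$, let $T_{1,1}\in\B(E)$ be its
compression to~$E$. Since $H$ is reflexive,
$(ST)_{1,1}-S_{1,1}T_{1,1}$ is weakly compact for all $S,T\in\B(G)$.
Hence
\begin{equation}\label{eq:piG}
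\pi_G\colon\ T\mapsto\pi(T_{1,1}),\quad\B(G)\to\A,
\end{equation}
is a bounded, surjective homomorphism. Its kernel is $\W(G)$, and
$\pi_G(\theta(a)\oplus0)=a$ for each $a\in\A$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:finite}}]
Let $\A$ be the free unital algebra on generators $x_1,\ldots,x_n$,
modulo the ideal generated by the monomials of length three. Thus
\[ \A=\K\oplus\K^n\oplus(\K^n\otimes\K^n). \]
We regard $\A$ as an algebra of operators on itself by left
multiplication. Theorem~\ref{thm:realize} then gives a quasi-reflexive
space~$E$, and $G=E\oplus H$ is also quasi-reflexive.

The projection $d\colon\A\to\K^n$ is a surjective point derivation, and
\[ ab-ba=d(a)\otimes d(b)-d(b)\otimes d(a)\quad(a,b\in\A). \]
Hence $\dim d(\CC)\le1$ for each commutative subalgebra~$\CC$ of~$\A$.
Lemma~\ref{lem:count} and~\eqref{eq:piG} now show that $\gu(G)\ge n$.

For the upper bound, take the two subalgebras given by
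Proposition~\ref{prop:two} for $T_1=\theta(x_1)$ and $T_2=\theta(x_2)$,
together with the subalgebra generated by $\theta(x_j)\oplus0$ for each
$j=3,\ldots,n$. The algebra generated by these $n$ commutative
subalgebras contains $\ker\pi_G$ and is mapped onto~$\A$ by~$\pi_G$.
Thus it is equal to~$\B(G)$, and so $\ga(G)\le n$.
\end{proof}

\begin{remark}
The argument for the lower bound applies to the space~$E$ itself. Taking
$n=3$, we see that Questions~(I) and~(II) already have negative answers
for a separable, quasi-reflexive Banach space.
\end{remark}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:gap}}]
Let $\A$ be the space of formal power series $a=\sum_{n\ge0}a_n$ in two
non-commuting variables $x$ and~$y$ for which
\[ \|a\|=\biggl(\sum_{n=0}^\infty(n+1)^2\|a_n\|_2^2\biggr)^{1/2}<\infty. \]
Here $a_n\in(\K^2)^{\otimes n}$ is the homogeneous part of degree~$n$,
and $\|\cdot\|_2$ is the Euclidean norm of its coefficients. For
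$a,b\in\A$, we have
\[ (n+1)\|(ab)_n\|_2\le
\sum_{i+j=n}\bigl((i+1)+(j+1)\bigr)\|a_i\|_2\,\|b_j\|_2. \]
The Cauchy--Schwarz inequality gives $\sum_i\|a_i\|_2\le2\|a\|$, and so
Young's inequality gives $\|ab\|\le4\|a\|\,\|b\|$. Thus $\A$ is both a
unital algebra and a separable Hilbert space.

We identify $\A$ with the algebra of its left multiplication operators,
whose norm is equivalent to the given one. This algebra is the commutant
of the right multiplications, and so it is strongly closed. Let $E$ be
given by Theorem~\ref{thm:realize}, and set $G=E\oplus H$.

Apply Proposition~\ref{prop:two} with $T_1=\theta(x)$ and
$T_2=\theta(y)$. The algebra generated by the two resulting subalgebras
contains $\ker\pi_G$, and its image under~$\pi_G$ contains the
polynomials, which are dense in~$\A$. Since $\pi_G$ is an open map, this
algebra is dense in~$\B(G)$. Hence $\gu(G)=2$.

It remains to show that $\A$ is not algebraically generated by a
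sequence $(\CC_i)_{i\in\N}$ of commutative subalgebras. We may suppose
that each $\CC_i$ contains the identity. For $N\in\N$, let $\tau_N$ be
truncation after degree~$N$. This is a continuous homomorphism of~$\A$
onto an algebra of dimension $2^{N+1}-1$.

Suppose that $a,b\in\CC_i$ have no terms of degree less than~$n$.
Comparing the terms of degree~$2n$ in $ab=ba$, we obtain
$a_n\otimes b_n=b_n\otimes a_n$, so that $a_n$ and $b_n$ are linearly
dependent. As this holds for each~$n$, we have
$\dim\tau_N(\CC_i)\le N+1$.

For $r\in\N$, let $\mathscr M_r$ be the linear span of the products of
$r$ elements of $\CC_1\cup\cdots\cup\CC_r$. Then
\[ \dim\tau_N(\mathscr M_r)\le\bigl(r(N+1)\bigr)^r<2^{N+1}-1 \]
for all sufficiently large~$N$. Hence $\mathscr M_r$ is contained in a
proper, closed subspace of~$\A$. The algebra generated by the
subalgebras~$\CC_i$ is $\bigcup_{r\in\N}\mathscr M_r$, and this is not
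equal to~$\A$ by Baire's theorem. Since $\A$ is a quotient of~$\B(G)$,
we conclude that $\ga(G)$ is uncountable.
\end{proof}

\end{document}
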